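\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\L{\Lambda}
\def\t{\times}
\def\ol{\overline}
\def\B{\mathcal B}
\def\T{\mathcal T}
\def\ts{\partial}
\def\wdw{\wedge\dots\wedge}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Cycles and the polylogarithmic complex]{Not necessarily admissible cycles and the polylogarithmic complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V. Bolbachan proved that, in weight $m$ and degrees $m-1$ and $m$, the polylogarithmic complex of a field of characteristic zero has the same cohomology as his complex of not necessarily admissible cycles. We give a short proof of this theorem. Surjectivity of the comparison map comes from the boundary of one cycle on a ruled surface, and the inverse map is a Galois average.

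The earlier proof depends on a localization theorem of D. Rudenko. We give a short proof of that theorem as well, based on Thue's lemma.
\end{abstract}
\maketitle

\section{Introduction}
All fields have characteristic zero and all coefficients are rational. In particular, $\L^nF^\t$ means $\L^n(F^\t\otimes\Q)$. We fix a base field $K$ and a weight $m\geq1$.

A cycle in Bloch's cubical complex is a variety with a tuple of rational functions whose divisors meet properly. V. Bolbachan \cite{Bo2} removed the condition on the divisors and replaced the tuple by an element of an exterior power. The result depends only on function fields, so we define it in those terms. A \emph{function field of dimension $p$} is a finitely generated extension of $K$ of transcendence degree $p$.

\begin{definition}
The vector space $\L(K,m)_{m-p}$ is generated by symbols $[L,a]$, where $L$ is a function field of dimension $p$ and $a\in\L^{m+p}L^\t$. The symbols are linear in $a$, and
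$$[L',a]=\deg(L'/L)\,[L,a]$$
for every $K$-embedding $L\to L'$ of such fields, automorphisms included.
\end{definition}

In \cite{Bo2} the generators are attached to proper varieties and the relation is imposed for alterations. This gives the same space, since every embedding comes from an alteration of suitable models. The differential $d$ is a sum of tame symbols and is recalled in Section \ref{sub:d}.

\subsection{The statement of the main result}
Let $\Gamma(K,m)$ be the polylogarithmic complex of A. Goncharov \cite{Go1,Go2}, and let $\tau_{\geq m-1}$ denote canonical truncation. The \emph{Totaro map} (cf. \cite{To})
$$\T\colon\tau_{\geq m-1}\Gamma(K,m)\to\tau_{\geq m-1}\L(K,m)$$
is given in degrees $m-1$ and $m$ by
$$\{a\}_2\otimes c\mapsto[K(x),\,x\wedge(1-x)\wedge(1-a/x)\wedge c],\qquad c'\mapsto[K,c'].$$
We reprove the main theorem of \cite{Bo2}.

\begin{theorem}\label{th:main}
For every field $K$ of characteristic zero, $\T$ is a well-defined quasi-isomorphism. Thus $H^j(\Gamma(K,m))\cong H^j(\L(K,m))$ for $j=m-1,m$. If $K$ is algebraically closed, then $\T$ is an isomorphism of complexes.
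\end{theorem}

The proof in \cite{Bo2}, which reappears in \cite{Bo3}, has three main parts. We replace each of them.
\begin{enumerate}
\item Surjectivity is proved there by two inductions, on the degree of a map to $\P^1$ and on the number of non-constant functions. We use a single boundary computation (Proposition \ref{prop:key}), which also shows that $\T$ is well-defined.
\item Injectivity is deduced there from a functorial form of the strong Suslin reciprocity law, conjectured in \cite{Go3}. That law is obtained by extending to all weights the construction of transitive norm maps on ``lifted reciprocity maps'' from \cite{Bo1}. We keep Bolbachan's deduction, and his use of the Parshin law on ruled surfaces. But we define the reciprocity map directly, by averaging over a Galois group, so these norm maps are not needed.
\item Both the injectivity and the passage to arbitrary $K$ depend on the main theorem of D. Rudenko's paper \cite{Ru}. We prove it in three lemmas (Theorem \ref{th:loc}).
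\end{enumerate}
A different approach to the related comparison with $K$-theory in weight three, through the homology of general linear groups, is given in \cite{KRS}.

No result of \cite{Bo1,Bo2,Bo3,Ru} is assumed below. From $K$-theory we use only Theorem \ref{th:suslin}, a classical fact in weight two which also enters the earlier proof through \cite{Ru}.

\subsection{Preliminary definitions}
For a field $F$, the space $\B_2(F)$ is generated by symbols $\{x\}=\{x\}_2$, $x\in\P^1(F)$. The relations are $\{0\}=\{1\}=\{\infty\}=0$ and the vanishing of the five-term expressions
$$R(x,y)=\{x\}-\{y\}+\Big\{\frac yx\Big\}-\Big\{\frac{y(1-x)}{x(1-y)}\Big\}+\Big\{\frac{1-x}{1-y}\Big\},\qquad x\neq y\in F\setminus\{0,1\}.$$
They imply $\{1-x\}=-\{x\}$ \cite[\S1]{Su}.

Let $M(F)$ be the quotient of the $\L^*F^\t$-module $\B_2(F)\otimes\L^*F^\t$ by the submodule generated by all $\{x\}\otimes x$. We write $\{x\}\omega$ for the class of $\{x\}\otimes\omega$, so that $\{x\}x=\{x\}(1-x)=0$. Put
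$$A(F)=\big[M(F)\xrightarrow{\ \delta\ }\L^*F^\t\big],\qquad\delta(\{x\}\omega)=x\wedge(1-x)\wedge\omega.$$
Give $F^\t$ weight one and $\B_2(F)$ weight two. The weight $m$ part $M_m(F)\to\L^mF^\t$ of $A(F)$ is then $\tau_{\geq m-1}\Gamma(F,m)$. An element $f\in F^\t$ acts on $A(F)$ from the left by $\omega\mapsto f\wedge\omega$ and $\{x\}\omega\mapsto\{x\}(f\wedge\omega)$. This action commutes with $\delta$.

We need the following identity in $M(F)$, which goes back to Goncharov \cite{Go1}:
\begin{equation}\label{eq:swap}
\beta\,\delta\gamma=\gamma\,\delta\beta\qquad\text{for }\beta,\gamma\in\B_2(F).
\end{equation}
To prove it, multiply $R(x,y)$ by $\frac yx\wedge\frac{1-x}{1-y}$. The last three terms vanish, and the first two give $-\{x\}\delta\{y\}+\{y\}\delta\{x\}$.

\begin{theorem}[{A. Suslin \cite[\S5]{Su}}]\label{th:suslin}
For an infinite field $F$, the map $\B_2(F)\to\B_2(F(t))$ induces an isomorphism between the kernels of $\delta$.
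\end{theorem}

Let $v$ be a discrete valuation of a field $L$, with residue field $L_v$ and reduction $x\mapsto\ol x\in\P^1(L_v)$. The \emph{tame symbol} $\ts_v\colon A(L)\to A(L_v)$ is determined by
$$\ts_v(x\wedge u_2\wdw u_n)=v(x)\,\ol u_2\wdw\ol u_n,\qquad\ts_v(\{x\}\omega)=\{\ol x\}\ts_v\omega,$$
where the $u_i$ are units \cite[\S1.14]{Go2}. It lowers the weight by one and, with these signs, commutes with $\delta$. If $w$ extends $v$ with ramification index $e_w$, then $\ts_w=e_w\ts_v$ on $A(L)$. For a finite extension $L'/L$ we have
\begin{equation}\label{eq:ef}
\sum_{w|v}e_w\deg(L'_w/L_v)=\deg(L'/L).
\end{equation}

For a function field $L$ of dimension $p\in\{1,2\}$, let $V(L)$ be the set of discrete valuations trivial on $K$ whose residue field is a function field of dimension $p-1$. If $L'/L$ is finite, then $V(L')$ consists of the extensions of the members of $V(L)$. For $p=1$ these valuations are the closed points of the smooth proper model. For $p=2$ and a smooth proper model $S$, a valuation in $V(L)$ either is given by a curve on $S$ or is centred at a closed point. In the second case it is given by an exceptional curve of an iterated blow-up of points (Zariski; see \cite[Lemma 2.45]{KM}), so $L_v$ is rational if $K$ is algebraically closed.

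Finally, if $K$ is algebraically closed and $F$ has dimension one, put
$$\Tot_F=\sum_{v\in V(F)}\ts_v\colon A(F)\to A(K).$$
By \eqref{eq:ef}, $\Tot_{F'}=\deg(F'/F)\Tot_F$ on $A(F)$ for every $K$-embedding $F\to F'$.

\subsection{Definition of the differential}\label{sub:d}
Let $Y$ be a smooth variety. An element of $\L^nK(Y)^\t$ is \emph{strictly regular} at a closed point $y$ if it is a linear combination of wedge products of units at $y$ and members of one regular system of parameters at $y$. Given $[L,a]$, choose a finite extension $L'/L$ and a smooth proper model $Y$ of $L'$ on which $a$ is strictly regular everywhere. By resolution of singularities one can even take $L'=L$. Then
\begin{equation}\label{eq:d}
d[L,a]=\frac1{\deg(L'/L)}\sum_{D\subset Y}[K(D),\ts_Da],
\end{equation}
where $D$ runs over prime divisors. Only fields of dimension at most two affect Theorem \ref{th:main}.

\subsection{The outline of the paper}
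Section \ref{sec:d} expresses $d$ without reference to a model. Section \ref{sec:loc} proves localization and Galois descent for $A(F)$. Theorem \ref{th:main} is proved in Section \ref{sec:main}, using a reciprocity law established in Section \ref{sec:rec}.

\section{The differential is well-defined}\label{sec:d}
We restate in birational terms the part of \cite[Section 2]{Bo2} that concerns curves and surfaces.

\begin{proposition}\label{prop:d}
If $L$ has dimension one or two, then
$$d[L,a]=\sum_{v\in V(L)}[L_v,\ts_va],$$
and almost all terms are zero. In particular, $d$ is well-defined in these dimensions. Moreover, $d^2=0$.
\end{proposition}

Let $F$ have dimension one, and let $K'$ be the algebraic closure of $K$ in $F$. We call the elements of $F^\t\wedge\L^*K'^\t$ \emph{degenerate}.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $a$ is degenerate, then $[F,a]=0$.
\item Let $S$ be a smooth surface, and let $b\in\L^nK(S)^\t$, $n\geq2$, be strictly regular at $y$. Then $\ts_vb$ is degenerate for every $v\in V(K(S))$ centred at $y$. The curves $C\ni y$ with $\ts_Cb\neq0$ are smooth at $y$, and $\sum_C\ts_y\ts_Cb=0$.
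\end{enumerate}
\end{lemma}
\begin{proof}
(1) Transcendental elements generate $F^\t$, so we may take $a=f\wedge c$ with $f$ transcendental and $c\in\L^*K'^\t$. Then $[F,a]$ is a multiple of $[K'(f),f\wedge c]$. The automorphism $f\mapsto1/f$ shows that this class equals its negative.

(2) Let $\pi_1,\pi_2$ be the parameters. We may take $b$ to be $u$, $\pi_i\wedge u$ or $\pi_1\wedge\pi_2\wedge u$, where $u$ is a wedge product of units at $y$. Such units reduce to elements of $K(y)\subset K(S)_v$, which gives the first claim. Among the curves through $y$, only $\pi_1=0$ and $\pi_2=0$ can carry a residue. The two iterated residues are $u(y)$ and $-u(y)$ in the last case, and zero in the others.
\end{proof}

\begin{proof}[The proof of Proposition \ref{prop:d}]
By the lemma, the sum in \eqref{eq:d} does not change if we extend it over all $w\in V(L')$. For $w|v$ we have $[L'_w,\ts_wa]=e_w\deg(L'_w/L_v)[L_v,\ts_va]$, so \eqref{eq:ef} gives the formula. The same computation shows that $d$ respects the defining relations. The last claim of the lemma gives $d^2=0$.
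\end{proof}

\section{Properties of the polylogarithmic complex}\label{sec:loc}

\subsection{Localization}
Let $F$ be a field. A \emph{prime} is a monic irreducible polynomial $P\in F[t]$, and we put $F_P=F[t]/(P)$. The following theorem is due to Milnor and Tate \cite{Mi} for the cokernel of $\delta$, and to Rudenko \cite{Ru} for the kernel.

\begin{theorem}\label{th:loc}
The morphism $A(F)\to A(F(t))$ is split injective, and
$$(\ts_P)\colon A(F(t))/A(F)\to\bigoplus_PA(F_P)$$
is a surjective quasi-isomorphism.
\end{theorem}

As in \cite{Ru}, we start from Suslin's theorem, filter the complex, and invert the tame symbol on the graded pieces. The shortening comes from two devices familiar from Tate's computations for global fields \cite{BT}: we add one prime at a time, and we lift residues to fractions of half the degree.

The morphism $\sigma(z)=\ts_{t=0}(t\cdot z)$ is a left inverse of $A(F)\to A(F(t))$. If $\beta\in\B_2(F(t))$ and $\delta\beta\in\L^2F^\t$, then $\delta(\beta-\sigma\beta)=0$. So Theorem \ref{th:suslin} gives
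\begin{equation}\label{eq:base}
\delta^{-1}(\L^2F^\t)=\B_2(F)\quad\text{inside }\B_2(F(t)).
\end{equation}

Well-order the primes so that the degree is non-decreasing. Fix a prime $P$ of degree $k$. Call $u\in F(t)^\t$ \emph{small} if it is a constant times a product of integer powers of primes preceding $P$. Call $u$ \emph{special} if both $u$ and $(1-u)/P$ are small. The \emph{height} of a fraction in lowest terms is the larger of the degrees of its numerator and denominator. We use two elementary facts.
\begin{itemize}
\item[(a)] A non-zero polynomial of degree $<k$ is small. Hence a non-zero multiple of $P$ of degree $<2k$ is $P$ times a small polynomial.
\item[(b)] (Thue's lemma.) Every $x\in F_P^\t$ is the residue of a fraction $r/s$ with $\deg r\leq k/2$ and $\deg s<k/2$. We call it a \emph{Thue lift} of $x$.
\end{itemize}
For (b), note that the pairs $(r,s)$ form a space of dimension $k+1$, so some non-zero pair satisfies $r=xs$ in $F_P$. Both entries are non-zero because their degrees are less than $k$.

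Let $U\subset F(t)^\t\otimes\Q$ be the span of the small elements, and let $U'$ be the span of $U$ and $P$. Let $N$ be the kernel of the surjection $U\to F_P^\t\otimes\Q$. Let $B$ and $B'$ be the preimages of $\L^2U$ and $\L^2U'$ in $\B_2(F(t))$. Taking products inside $M(F(t))$, put
$$A_{<P}=[B\,\L^*U\to\L^*U],\qquad A_{\leq P}=[B'\L^*U'\to\L^*U'],\qquad J=B'\L^*U.$$

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item The special elements of height $<3k/2$ span $N$.
\item The congruence $\delta\beta\equiv n(\beta)\wedge P\pmod{\L^2U}$ defines an isomorphism $n\colon B'/B\to N$. For special $u$ we have $n(\{u\})=u$.
\item The space $B$ is spanned by the symbols $\{u\}$ such that $u$ and $1-u$ are small and $u$ has height $<3k/2$. We call such $u$ \emph{good}.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $N_0\subset N$ be their span. By (a), a small element of height $<3k/2$ with residue $1$ is special or equal to $1$. Choose a Thue lift $\ell(x)$ of each $x\in F_P^\t$. The preceding remark applies to $\ell(x)\ell(y)/\ell(xy)$, so $\ell$ induces a linear map $F_P^\t\otimes\Q\to U/N_0$. It also applies to $a/\ell(\ol a)$ for every small polynomial $a$ of degree $\leq k$, so this map is surjective. Reduction modulo $P$ is a left inverse of it. Hence $N=N_0$.

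(2) The congruence defines an injection $B'/B\to U$. Its image lies in $N$ because $\ts_P\delta\beta=0$. Clearly $n(\{u\})=u$ for special $u$, so the image is $N$ by (1).

(3) Apply (1) and (2) to the primes $Q<P$ and use \eqref{eq:base}. By induction, $B$ is spanned by $\B_2(F)$ and by symbols $\{u\}$, where $u$ is special for some $Q<P$ and has height $<\frac32\deg Q$. Such elements, and all constants other than $0$ and $1$, are good.
\end{proof}

\begin{lemma}\label{lem:kernel}
The map $\delta$ induces an isomorphism from $J/B\L^*U$ onto the subspace $P\wedge N\wedge\L^*U$ of $\L^*U'/\L^*U$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:gen}(2) gives a surjection of right $\L^*U$-modules
$$\mu\colon N\otimes\L^*U\to J/B\L^*U,\qquad n(\beta)\otimes\omega\mapsto\beta\omega,$$
and $\delta\mu(u\otimes\omega)=-P\wedge u\wedge\omega$. Choosing a complement to $N$ in $U$, one sees that the kernel of the multiplication $N\otimes\L^*U\to\L^*U$ is generated by the symmetric tensors in $N\otimes N$. So it suffices to show that the symmetric bilinear map
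$$\langle u,u'\rangle=\mu(u\otimes u'+u'\otimes u),\qquad u,u'\in N,$$
is zero. For special $u$ we have $\langle u,u\rangle=2\{u\}u=0$.

Let $a/b$ and $a'/b'$ be special elements of height $<3k/2$, in lowest terms. Let $r/s$ be a Thue lift of the residue of $a'/a$. The four polynomials
$$p_1=ar,\qquad p_2=br,\qquad p_3=a's,\qquad p_4=b's$$
are small, congruent modulo $P$, and of degree $<2k$. By (a), each $p_i/p_j$ is special or equal to $1$. Hence $q_{ij}=\langle p_i/p_j,p_i/p_j\rangle$ is zero, and
$$2\langle a/b,a'/b'\rangle=2\langle p_1/p_2,p_3/p_4\rangle=q_{14}+q_{23}-q_{13}-q_{24}=0.$$
Lemma \ref{lem:gen}(1) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:quot}
The map $\ts_P$ induces an isomorphism from $W=B'\L^*U'/J$ onto $M(F_P)$.
\end{lemma}
\begin{proof}
The map $\ts_P$ kills $J$, since $U$ is spanned by units at $P$. We construct its inverse. If $u$ is special, then $\{u\}(1-u)=0$ gives
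\begin{equation}\label{eq:special}
\{u\}P=-\{u\}\tfrac{1-u}{P}\in J.
\end{equation}
So, by Lemma \ref{lem:gen}, the right $\L^*U$-module $W$ is generated by the elements $\{u\}P$ with $u$ good. For $\beta\in B$ and $\gamma\in B'$, identity \eqref{eq:swap} gives
$$\beta\,(n(\gamma)\wedge P)\equiv\beta\,\delta\gamma=\gamma\,\delta\beta\equiv0\pmod J.$$
Thus $N$ acts by zero, and $W$ is a module over $\L^*(U/N)=\L^*F_P^\t$.

Let $x\in F_P\setminus\{0,1\}$. Its Thue lift $u_0$ is good. If $u\neq u_0$ is another good lift, then the numerator of $u-u_0$ has degree $<2k$, so $(u-u_0)/P$ is small. The last three arguments of $R(u,u_0)$ are therefore special, and \eqref{eq:special} gives $\{u\}P=\{u_0\}P$ in $W$. Denote this common value by $c(x)$.

Let $r/s$ and $r'/s'$ be Thue lifts of distinct $x,y\in F_P\setminus\{0,1\}$. The polynomial $rs'-r's$ is non-zero of degree $<k$, hence small. The five arguments of $R(r/s,r'/s')$ have height $\leq k$, so all of them are good. They reduce to the arguments of $R(x,y)$. Hence $c$ satisfies the five-term relation. Also $c(x)x=-\{u_0\}(u_0\wedge P)=0$.

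We obtain a map of $\L^*F_P^\t$-modules $c\colon M(F_P)\to W$. Its image contains the generators of $W$, and $\ts_Pc=\mathrm{id}$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:loc}]
By Lemma \ref{lem:quot}, the morphism $\ts_P\colon A_{\leq P}/A_{<P}\to A(F_P)$ is surjective with kernel $[J/B\L^*U\to P\wedge N\wedge\L^*U]$. This kernel is acyclic by Lemma \ref{lem:kernel}.

The subcomplexes $A_{\leq P}$ exhaust $A(F(t))$, and $\ts_Q$ kills $A_{\leq P}$ for $Q>P$. By \eqref{eq:base}, $A_{<P}$ is the union of $A(F)$ and the $A_{\leq Q}$ with $Q<P$. The theorem follows by transfinite induction on $P$.
\end{proof}

\subsection{Galois descent}
We draw three consequences. The second is obtained by the standard argument of Bass and Tate \cite{BT}.

\begin{corollary}\label{cor:split}
Let $\Omega$ be algebraically closed, and put $A_0=A(\Omega)+\sum_{a\in\Omega}(t-a)\cdot A(\Omega)$. The inclusion $A_0\subset A(\Omega(t))$ is a quasi-isomorphism, and $\Tot_{\Omega(t)}$ vanishes on $A_0$.
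\end{corollary}
\begin{proof}
For $z\in A(\Omega)$, the element $(t-a)\cdot z$ has residue $z$ at $a$, residue $-z$ at $\infty$, and no others. This proves the second claim. It also shows that $A_0/A(\Omega)$ maps isomorphically onto $\bigoplus_aA(\Omega)$, so Theorem \ref{th:loc} gives the first.
\end{proof}

\begin{corollary}\label{cor:descent}
If $F'/F$ is a Galois extension with group $G$, then $A(F)\to A(F')^G$ is a quasi-isomorphism.
\end{corollary}
\begin{proof}
Write $H(F)$ for the cohomology of $A(F)$. Taking invariants of a profinite group is exact on discrete $\Q$-representations, so we must show that $H(F)=H(F')^G$. It suffices to treat $F'=\ol F$ for all $F$, since this case can then be applied to both $F$ and $F'$.

Let $\xi\in H(F_P)$. By Theorem \ref{th:loc}, there is $z\in H(F(t))$, unique modulo $H(F)$, with residue $\xi$ at $P$ and zero at all other primes. Put $\Nm\xi=-\ts_\infty z\in H(F)$. If $\xi$ comes from $\xi_0\in H(F)$, we can take $z=P\cdot\xi_0$, so $\Nm\xi=(\deg P)\xi_0$. Every finite extension has the form $F_P$, so $H(F)\to H(\ol F)$ is injective.

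By Corollary \ref{cor:split}, the residues of $z$ over $\ol F$ sum to zero. Hence the image of $\Nm\xi$ in $H(\ol F)$ is $\sum_\iota\iota\xi$, where $\iota$ runs over the $F$-embeddings $F_P\to\ol F$. An invariant class in $H(\ol F)$ comes from some $\xi\in H(F_P)$, and is therefore the image of $\Nm\xi/\deg P$.
\end{proof}

\begin{corollary}\label{cor:curve}
Let $K$ be algebraically closed, and let $F/K(t)$ be a finite Galois extension with group $G$.
\begin{enumerate}
\item Every $G$-invariant element of $\L^{m+1}F^\t$ is the sum of a degenerate element and an element $\delta\beta$ with $\beta\in M_{m+1}(F)$.
\item If $\beta\in M_{m+1}(F)$ and $\delta\beta$ is degenerate, then $\Tot_F\beta=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\Omega=K$. By the previous two corollaries, $A_0\to A(F)^G$ is a quasi-isomorphism. In weight $m+1$ the second term of $A_0$ is $K(t)^\t\wedge\L^mK^\t$. This gives (1).

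For (2), replace $\beta$ by its average over $G$, which does not change $\Tot_F\beta$. The average of $f\wedge c$ with $c\in\L^mK^\t$ is $|G|^{-1}\big(N_{F/K(t)}f\wedge c\big)$, so $\delta\beta$ now comes from $A_0$. By the quasi-isomorphism, $\beta$ also comes from $A_0$, where $\Tot$ vanishes.
\end{proof}

\section{The complex $\L(K,m)$ and the polylogarithmic complex}\label{sec:main}
In this section we prove Theorem \ref{th:main}. Only the last subsection uses Section \ref{sec:rec}, which is independent of the present one.

\subsection{Reduction to an algebraically closed field}
For an algebraic extension $K'/K$, define base change in degrees $\geq m-2$ by
$$j[L,a]=\sum_i[L_i,a],\qquad\text{where }L\otimes_KK'=\prod_iL_i.$$
It respects the defining relations, since base change preserves degrees. It commutes with \eqref{eq:d}, since smoothness and strict regularity are preserved and a prime divisor pulls back to a reduced divisor.

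Let $K'/K$ be finite Galois, and let $\rho$ be the map that regards a function field over $K'$ as one over $K$. Then $\rho j=\deg(K'/K)$. Also $j\rho=\sum_{g\in\Gal(K'/K)}g$, because for $L\supset K'$ the algebra $L\otimes_KK'$ is the product of the Galois twists of $L$. So $j$ identifies $\L(K,m)$ with the invariants in $\L(K',m)$. Every generator and every relation over $\ol K$ is defined over a finite extension. Passing to the limit, we get
$$\tau_{\geq m-1}\L(K,m)=\big(\tau_{\geq m-1}\L(\ol K,m)\big)^G,\qquad G=\Gal(\ol K/K).$$

Assume the theorem for $\ol K$. The formulas for $\T$ over $K$ describe the composition
$$\tau_{\geq m-1}\Gamma(K,m)\to\big(\tau_{\geq m-1}\Gamma(\ol K,m)\big)^G\xrightarrow{\ \sim\ }\big(\tau_{\geq m-1}\L(\ol K,m)\big)^G.$$
So $\T$ is well-defined over $K$, and it is a quasi-isomorphism by Corollary \ref{cor:descent}.

\emph{For the rest of the paper $K$ is algebraically closed.} Then $\L(K,m)_m=\L^mK^\t$, and $\T$ is the identity in degree $m$.

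\subsection{The Totaro map is well-defined}
For $c\in\L^{m-2}K^\t$ and $a\in K\setminus\{0,1\}$, put $T(a,c)=[K(x),x\wedge(1-x)\wedge(1-a/x)\wedge c]$. Put $T(a,c)=0$ for $a=0,1,\infty$. The next formula comes from letting $a$ vary over a curve. Special cases of this surface cycle are used in \cite{BK} and \cite[Section 5]{Bo2}.

\begin{proposition}\label{prop:key}
Let $X$ be a smooth proper curve with function field $F$. Let $f\in F\setminus\{0,1\}$ and $\omega\in\L^{m-1}F^\t$. Then
\begin{equation}\label{eq:key}
[F,f\wedge(1-f)\wedge\omega]\equiv\sum_{p\in X(K)}T(f(p),\ts_p\omega)\pmod{\im d}.
\end{equation}
\end{proposition}
\begin{proof}
Consider $b=x\wedge(1-x)\wedge(1-f/x)\wedge\omega$ on $X\t\P^1$. We compute $d[F(x),b]$ by Proposition \ref{prop:d}. Since $\ts_v$ commutes with $\delta$, we have $\ts_vb=0$ if $\ol x\in\{0,1,\infty\}$, and otherwise
$$\ts_vb=\ol x\wedge(1-\ol x)\wedge\ts_v\big((1-f/x)\wedge\omega\big).$$
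On $X\t(\P^1\setminus\{0,1,\infty\})$, the divisors involved are the graph of $f$ and some fibres $\{p\}\t\P^1$. They have simple normal crossings. By Lemma \ref{lem:local}, only these curves contribute.

The graph gives the left side of \eqref{eq:key}. A fibre with $f(p)\neq\infty$ gives $-T(f(p),\ts_p\omega)$. If $f(p)=\infty$, write $1-f/x=f\cdot(1/f-1/x)$. The second factor restricts to $-1/x$ on the fibre, so the residue of $b$ is $x\wedge(1-x)\wedge\ts_p(f\wedge\omega)$. Its class is zero, because $x\mapsto1-x$ changes its sign.
\end{proof}

We apply \eqref{eq:key} to $F=K(t)$ and distinct $a,b\in K\setminus\{0,1\}$. First take $f=t$ and $\omega=(t-a)\wedge t\wedge c'$ with $c'\in\L^{m-3}K^\t$. The left side vanishes, so $T(a,a\wedge c')\equiv0$.

Next take $\omega=\frac{t-b}{t-a}\wedge c$, and form the signed sum of \eqref{eq:key} over the five arguments $f$ of $R(a,t)$. The left sides add up to zero, since $\delta R(a,t)=0$. Extending $T$ linearly to formal sums, we get $T(R(a,b),c)\equiv T(R(a,a),c)$. This is zero, because $R(a,a)=\{a\}-\{a\}+\{1\}-\{1\}+\{1\}$.

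Thus $\T$ is well-defined on $M_m(K)$. Finally, the element $\beta_{a,c}=\{x\}\big((1-a/x)\wedge c\big)$ satisfies
\begin{equation}\label{eq:totaro}
\T(\{a\}c)=[K(x),\delta\beta_{a,c}],\qquad\Tot_{K(x)}\beta_{a,c}=\{a\}c.
\end{equation}
Hence $d\T(\{a\}c)=\Tot_{K(x)}\delta\beta_{a,c}=\delta(\{a\}c)$, so $\T$ is a morphism of complexes.

\subsection{The Totaro map is surjective}
Consider a generator $[F,a]$ in degree $m-1$. By the defining relations, we may enlarge $F$ to a Galois extension of some $K(t)$ and replace $a$ by its Galois average. By Corollary \ref{cor:curve}(1) and Lemma \ref{lem:local}(1), we then have $[F,a]=[F,\delta\beta]$ for some $\beta$. By \eqref{eq:key}, this equals $\T(\Tot_F\beta)$ modulo $\im d$.

\subsection{The Totaro map is injective}
By parts (2) and (3) of Theorem \ref{th:rec} below and by Proposition \ref{prop:d}, the rule $[F,a]\mapsto h_F(a)$ defines a map
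$$h\colon\L(K,m)_{m-1}/\im d\to M_m(K).$$
Part (1) of that theorem and \eqref{eq:totaro} give $h\T=\mathrm{id}$. This completes the proof of Theorem \ref{th:main}.\qed

\section{The strong Suslin reciprocity law}\label{sec:rec}
It remains to construct the maps $h_F$. Up to sign, they are the maps $\mathcal H_F$ of \cite{Bo1,Bo2}. Since $M_1(K)=0$, we may assume that $m\geq2$.

\begin{theorem}\label{th:rec}
There are linear maps $h_F\colon\L^{m+1}F^\t\to M_m(K)$, one for each function field $F$ of dimension one, with the following properties.
\begin{enumerate}
\item $h_F\delta=\Tot_F$, and $h_F$ vanishes on degenerate elements.
\item $h_{F'}(a)=\deg(F'/F)\,h_F(a)$ for every $K$-embedding $F\to F'$.
\item For every function field $L$ of dimension two and every $b\in\L^{m+2}L^\t$,
$$\sum_{v\in V(L)}h_{L_v}(\ts_vb)=0.$$
\end{enumerate}
\end{theorem}

For any maps satisfying (1), the sum in (3) is finite by Lemma \ref{lem:local}(2). We first construct $h_F$ with the help of a non-constant function $t\in F$. We then prove (3) for ruled surfaces, and deduce that the choice of $t$ does not matter.

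\subsection{The construction of the map}
Suppose first that $F/K(t)$ is Galois with group $G$. Using Corollary \ref{cor:curve}(1), write
$$\frac1{|G|}\sum_{g\in G}ga=\delta\beta+(\text{a degenerate element}),\qquad\text{and put}\qquad h_{F,t}(a)=\Tot_F\beta.$$
This is well-defined by Corollary \ref{cor:curve}(2). It is the unique $G$-invariant linear map satisfying (1).

In general, choose a finite Galois extension $F'/K(t)$ containing $F$, and put $h_{F,t}(a)=h_{F',t}(a)/\deg(F'/F)$. This map satisfies (1), because $\Tot$ scales by the degree. By the uniqueness and invariance just noted, it depends neither on $F'$ nor on the embedding of $F$ over $K(t)$. Hence (2) holds as long as the same function $t$ is used on both sides.

If $F$ is rational, then Corollary \ref{cor:curve}(1), applied with trivial $G$, shows that (1) alone determines the map. In that case $h_{F,t}$ does not depend on $t$, and we denote it by $h_F$.

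\subsection{The Parshin reciprocity law}
\begin{lemma}\label{lem:parshin}
If $L$ has dimension two and $\beta\in M_{m+2}(L)$, then $\sum_{v\in V(L)}\Tot_{L_v}(\ts_v\beta)=0$. Consequently, any maps satisfying (1) satisfy (3) for $b=\delta\beta$.
\end{lemma}
\begin{proof}
Let $\beta=\{f\}\omega$. Choose a smooth proper model $S$ on which $f$ is a morphism to $\P^1$ and $\omega$ is strictly regular. A valuation $v$ centred at a point $y$ contributes $\{f(y)\}\Tot_{L_v}(\ts_v\omega)$. This is zero, because $\ts_v\omega$ is degenerate and a principal divisor has degree zero. The curves on $S$ contribute
$$\sum_{y\in S(K)}\{f(y)\}\sum_{C\ni y}\ts_y\ts_C\omega,$$
which is zero by Lemma \ref{lem:local}(2).
\end{proof}

\subsection{The case of a ruled surface}
Let $L=F(x)$, where $F=K(X)$ is finite over $K(t)$, and let $v\in V(L)$. If $v$ is trivial on $K(t)$, put $h_{v,t}=h_{L_v,t}$. Otherwise the centre of $v$ on $X\t\P^1$ is a fibre $\{p\}\t\P^1$ or a point. Then $L_v$ is rational, and we put $h_{v,t}=h_{L_v}$.

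\begin{lemma}\label{lem:ruled}
The sum $\Phi_t(b)=\sum_{v\in V(L)}h_{v,t}(\ts_vb)$ is zero for every $b\in\L^{m+2}L^\t$.
\end{lemma}
\begin{proof}
Consider a $K(t)$-embedding $L\to L'$ between fields of this kind. Property (2) holds for the maps attached to each pair $w|v$, since either both use $t$ or both residue fields are rational. By \eqref{eq:ef}, the embedding multiplies $\Phi_t(b)$ by $\deg(L'/L)$. So we may enlarge $F$, and $\Phi_t$ is invariant under automorphisms of $L$ over $F$.

Apply Corollary \ref{cor:split} to $\ol F(x)$. After enlarging $F$, we find that modulo $\im\delta$ the element $b$ is a linear combination of elements
$$(x-a)\wedge c\qquad\text{and}\qquad a'\wedge c=(a'x)\wedge c-x\wedge c,$$
with $a\in F$, $a'\in F^\t$ and $c\in\L^{m+1}F^\t$. By Lemma \ref{lem:parshin}, $\Phi_t$ kills $\im\delta$. So it suffices to treat $b=y\wedge c$, where $L=F(y)$. The automorphism $y\mapsto1/y$ changes the sign of this element, so $\Phi_t(b)=0$.
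\end{proof}

\subsection{The proof of Theorem \ref{th:rec}}
We show that $h_{F,t}$ does not depend on $t$. We may assume that $F$ is not rational.

Suppose first that $F=K(t,s)$, and let $L=K(t_1,t_2)$ be the field of rational functions in two variables. The minimal polynomial of $s$ over $K(t)$ gives a prime of $K(t_1)[t_2]$ with residue field $F$, in which $t_1$ and $t_2$ reduce to $t$ and $s$. Let $a\in\L^{m+1}F^\t$. By the surjectivity in Theorem \ref{th:loc}, some $b\in\L^{m+2}L^\t$ has residue $a$ at this prime and residue zero at all other primes of $K(t_1)[t_2]$. The remaining valuations in $V(L)$ have rational residue fields, so they contribute equally to $\Phi_{t_1}(b)$ and $\Phi_{t_2}(b)$. Lemma \ref{lem:ruled}, applied to the two rulings, gives
$$h_{F,t}(a)-h_{F,s}(a)=\Phi_{t_1}(b)-\Phi_{t_2}(b)=0.$$

Now let $t,t'\in F$ be any non-constant functions. Only finitely many proper subfields of $F$ contain $K(t)$ or $K(t')$. As $K$ is infinite, some $s\in F$ lies in none of them. Then $F=K(t,s)=K(t',s)$, so $h_{F,t}=h_{F,s}=h_{F,t'}$. The common value $h_F$ satisfies (1) and (2).

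To prove (3), note that by (2) and \eqref{eq:ef} a finite $K$-embedding $L\to L'$ multiplies the sum by its degree. So we may assume that $L$ is Galois over some $K(t_1,t_2)$ and, after averaging, that $b$ is invariant. By Corollary \ref{cor:descent}, $b=b_0+\delta\beta$, where $b_0$ comes from $K(t_1,t_2)$. The sum vanishes for $b_0$ by Lemma \ref{lem:ruled} and for $\delta\beta$ by Lemma \ref{lem:parshin}.\qed

\begin{thebibliography}{KRS26}
\bibitem[BT73]{BT} H. Bass and J. Tate, \emph{The Milnor ring of a global field}, in Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 349--446.
\bibitem[BK94]{BK} S. Bloch and I. Kriz, \emph{Mixed Tate motives}, Ann. of Math. 140 (1994), 557--605.
\bibitem[Bol23a]{Bo1} V. Bolbachan, \emph{Chow dilogarithm and strong Suslin reciprocity law}, J. Algebraic Geom. 32 (2023), 697--728.
\bibitem[Bol23b]{Bo2} V. Bolbachan, \emph{Higher Chow groups and not necessarily admissible cycles}, arXiv:2311.07567.
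\bibitem[Bol24]{Bo3} V. Bolbachan, \emph{On Goncharov's conjecture in next to Milnor degree}, arXiv:2404.06271.
\bibitem[Gon94]{Go1} A. B. Goncharov, \emph{Polylogarithms and motivic Galois groups}, in Motives, Proc. Sympos. Pure Math. 55, Part 2, Amer. Math. Soc., 1994, 43--96.
\bibitem[Gon95]{Go2} A. B. Goncharov, \emph{Geometry of configurations, polylogarithms, and motivic cohomology}, Adv. Math. 114 (1995), 197--318.
\bibitem[Gon05]{Go3} A. B. Goncharov, \emph{Polylogarithms, regulators, and Arakelov motivic complexes}, J. Amer. Math. Soc. 18 (2005), 1--60.
\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[KRS26]{KRS} A. Kupers, D. Rudenko and I. Sierra, \emph{The Goncharov Lie coalgebra of a field}, arXiv:2606.23863.
\bibitem[Mil70]{Mi} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970), 318--344.
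\bibitem[Rud21]{Ru} D. Rudenko, \emph{The strong Suslin reciprocity law}, Compos. Math. 157 (2021), 649--676.
\bibitem[Sus91]{Su} A. A. Suslin, \emph{$K_3$ of a field and the Bloch group}, Proc. Steklov Inst. Math. 183 (1991), 217--239.
\bibitem[Tot92]{To} B. Totaro, \emph{Milnor $K$-theory is the simplest part of algebraic $K$-theory}, $K$-Theory 6 (1992), 177--189.
\end{thebibliography}
\end{document}
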